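\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}

\begin{document}

\title[Least deviation from zero in all dimensions]
{On the least deviation from zero of monomials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the uniform approximation of a monomial by polynomials of lower
degree on the simplex, the ball and the sphere. For $x_1\cdots x_d$ on the
simplex, and for $(x_1\cdots x_d)^2$ on the ball and the sphere, the error is
shown to be the reciprocal of $d\sum_j\binom dj j^{d-1}$ for every $d\ge3$.
The polynomials proposed by Y.~Xu are proved to be extremal, which settles his
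conjecture. For arbitrary monomials with bounded exponents we find the
asymptotic value of the error as $d\to\infty$, including the constant factor.
For $(x_1\cdots x_d)^m$ the error is determined within a factor $O(m)$,
uniformly in $m$ and in all large $d$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Pi_n^d$ for the real polynomials in $d$ variables of total degree at
most $n$, with $\Pi_{-1}^d=\{0\}$, and put $|x|=x_1+\cdots+x_d$ when $x$ has
nonnegative entries. For a compact set $\Omega\subset\RR^d$ and
$\alpha\in\NN_0^d$, let
$$
 E(\alpha;\Omega)=\inf_{p\in\Pi_{|\alpha|-1}^d}\|x^\alpha-p\|_{C(\Omega)}.
$$
When $p$ attains the infimum, $x^\alpha-p$ is a polynomial of least deviation
from zero. Chebyshev's theorem says that $E(n;[-1,1])=2^{1-n}$, and products
of Chebyshev polynomials solve the problem on a cube. Our domains are the
Euclidean unit ball $B^d$, the unit sphere $S^{d-1}$, the simplex
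$T^d=\{x: x_i\ge0,\ |x|\le1\}$ and its face
$\Sigma^{d-1}=\{x\in T^d:|x|=1\}$.

For $d=2$ all monomials have been treated, on the disk in \cite{G} and on the
triangle in \cite{NX}. Much less is known for $d\ge3$. On the ball and the
sphere, the problem was solved for $x_1\cdots x_d$ in \cite{AY} and for
$x_1\cdots x_{d-1}x_d^m$ in \cite{MP}. Several monomials of low degree in
three variables are treated in \cite{X} and \cite{D}, and the latter paper
surveys the known cases. In a fixed dimension, root asymptotics for growing
degree belong to pluripotential theory; see \cite{BC}.

The work closest to ours is that of Xu \cite{X}. He defined recursively a
polynomial with leading term $r_dx_1\cdots x_d$ and proved that
$E(1,\ldots,1;T^d)\ge r_d^{-1}$. He verified, partly numerically, that his
polynomial has norm $1$ on $T^d$ for $d=3,4,5$, and conjectured this for all
$d$. We know of no earlier proof of the conjecture. We prove it here, and
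obtain
$$
 E(1,\ldots,1;T^d)=E(2,\ldots,2;B^d)
 =\Big(d\sum_{j=1}^d\binom dj j^{d-1}\Big)^{-1},\qquad d\ge3 .
$$

We then turn to general monomials. The value found in \cite{X} for
$(x_1x_2x_3)^2$ on $T^3$ already depends on an equation of degree $8$, so a
closed formula is hardly to be expected. Nevertheless, the answer becomes
simple in high dimension. We show that, if the exponents $\alpha_j\ge1$ stay
bounded and $d\to\infty$, then
$$
 E(\alpha;B^d)\sim E(\alpha;S^{d-1})\sim
 \Big(\frac{|\alpha|}{2\sum_j\sigma_{\alpha_j}}\Big)^{1/2}
 \Big(\frac{2e}{|\alpha|}\Big)^{|\alpha|/2}\prod_{j=1}^dL_{\alpha_j}.
$$
Here $L_a$ is the error, and $\sigma_a$ the sum of the alternation points, in a
weighted Chebyshev problem on the half line. The simplex is covered as well,
since $E(k;T^d)=E(2k;B^d)$. We also give two-sided bounds in which the
exponents may be arbitrarily large.

All our lower bounds come from projecting a product grid onto $\Sigma^{d-1}$;
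the grid $\{0,1\}^d$ gives the extremal signature of \cite{X}. The upper bound
in Xu's conjecture is reduced to $d$ segments, on which his polynomial is
expressed through a probability distribution. For general monomials the upper
bound comes from averaging products of polynomials of one variable.

Section 2 contains the tools. The conjecture is proved in Section 3, and
general monomials are the subject of Section 4.

\section{Symmetry and lower bounds for best approximation}

Every $\alpha\in\NN_0^d$ can be written uniquely as $\alpha=2k+2\gamma$ with
$k\in\NN_0^d$ and $\gamma\in\{0,\frac12\}^d$. We put
$\nu=|\alpha|/2=|k|+|\gamma|$ and use the convention $0^0=1$. The following
reduction is standard; for $\gamma=0$ see \cite[Proposition 2.4]{X}.

\begin{prop}\label{prop:red}
We have
$$
 E(\alpha;B^d)=\inf_{p\in\Pi_{|k|-1}^d}\|u^\gamma(u^k-p(u))\|_{C(T^d)},
$$
and likewise with $S^{d-1}$ and $\Sigma^{d-1}$ in place of $B^d$ and $T^d$. In
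particular, $E(2k;B^d)=E(k;T^d)$ and $E(2k;S^{d-1})=E(k;\Sigma^{d-1})$.
\end{prop}

\begin{proof}
Replacing an approximant $q(x)$ by the mean of
$\varepsilon^\alpha q(\varepsilon_1x_1,\ldots,\varepsilon_dx_d)$ over
$\varepsilon\in\{\pm1\}^d$ does not increase the error. The polynomials so
obtained are exactly $x^{2\gamma}p(x_1^2,\ldots,x_d^2)$ with
$p\in\Pi_{|k|-1}^d$. Now put $u_j=x_j^2$.
\end{proof}

The next statement is an instance of the duality argument behind the extremal
signatures of \cite{RS}.

\begin{prop}\label{prop:dual}
Let $\nu>1$. For each $j$ choose $k_j+1$ distinct nodes in $[0,\infty)$, all
positive if $\gamma_j>0$. Let $\lambda f=\sum_v\lambda_vf(v)$ be the tensor
product of the divided differences at these nodes. Then
$$
 E(\alpha;S^{d-1})\ge
 \frac{\big|\lambda(u^k/|u|)\big|}{\sum_v|\lambda_v|\,v^{-\gamma}|v|^{\nu-1}},
$$
where $u^k/|u|$ is given the value $0$ at the origin.
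\end{prop}

\begin{proof}
Let $p\in\Pi_{|k|-1}^d$ and let $E$ be the norm of $u^\gamma(u^k-p)$ on
$\Sigma^{d-1}$. The function $H(u)=|u|^{|k|-1}p(u/|u|)$ is a homogeneous
polynomial of degree $|k|-1$, or zero. In each of its monomials some $u_j$ has
exponent less than $k_j$, so $\lambda H=0$. For a grid point $v\ne0$,
evaluation at $v/|v|$ gives
$$
 \big|v^k/|v|-H(v)\big|\le E\,v^{-\gamma}|v|^{\nu-1}.
$$
If $0$ is a grid point, then $\gamma=0$ and $|k|\ge2$, so both sides vanish
there. Multiply by $|\lambda_v|$, sum over $v$, and use
Proposition \ref{prop:red}.
\end{proof}

Let $e_m$ be the elementary symmetric polynomial of degree $m$, with $e_0=1$,
and let $b_j=(\frac1j,\ldots,\frac1j,0,\ldots,0)\in\Sigma^{d-1}$ for
$1\le j\le d$. The following lemma is classical (see \cite{KKR} for stronger
results). We recall its short proof.

\begin{lem}\label{lem:sym}
Let $f$ be a linear combination of $e_0,\ldots,e_d$ and let $s>0$. Suppose that
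$f$ attains its maximum or minimum over $s\Sigma^{d-1}$ at $x$, and that
$x_i\ne x_l$ are both positive. Then $f$ is constant on the segment in
$s\Sigma^{d-1}$ through $x$ along which only $x_i$ and $x_l$ vary.
Consequently, both extreme values are attained in $\{sb_1,\ldots,sb_d\}$.
\end{lem}

\begin{proof}
On the segment, $f=A+Bx_ix_l$ with constants $A$ and $B$. An interior extremum
other than the midpoint forces $B=0$. The endpoints are then extremal too, and
have fewer nonzero coordinates than $x$. Hence a maximizer or minimizer with
the fewest nonzero coordinates is a permutation of some $sb_j$.
\end{proof}

\section{Least deviation from zero for $x_1\cdots x_d$}

We begin with a closed form of Xu's polynomials.

\begin{defn}
Let $r_0=1$ and $r_m=m\sum_{i=0}^m\binom mi i^{m-1}$ for $m\ge1$. For
$x\in\RR^d$ define
$$
 Q=\sum_{m=0}^d(-1)^mr_me_m,\qquad P_d=(-1)^d\big[Q-2(1-e_1)(1-2e_1)\big].
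$$
\end{defn}

The numbers $r_1,\ldots,r_6$ are $2,\ 8,\ 72,\ 896,\ 14400,\ 283392$. As
symmetric functions,
$$
 P_3=72e_3-8e_2+4e_1^2-4e_1+1,\qquad P_d=r_de_d-P_{d-1}.
$$
The polynomials called $T_d$ in \cite{X} are defined by the same relations,
with $r_d$ determined by the condition $T_d(b_d)=1$. The theorem below gives
$P_d(b_d)=1$, so our $P_d$ and $r_d$ are those of \cite{X}.

\begin{thm}\label{thm:exact}
Let $d\ge3$. Then $|P_d|\le1$ on $T^d$. On $\Sigma^{d-1}$ equality holds
precisely at the permutations of $b_1,\ldots,b_d$, and $P_d(b_j)=(-1)^{d-j}$.
Moreover,
\begin{align*}
 E(1,\ldots,1;T^d)&=E(1,\ldots,1;\Sigma^{d-1})\\
 &=E(2,\ldots,2;B^d)=E(2,\ldots,2;S^{d-1})=r_d^{-1}.
\end{align*}
The polynomial $r_d^{-1}P_d(x)$ is of least deviation from zero on $T^d$ and
$\Sigma^{d-1}$, and so is $r_d^{-1}P_d(x_1^2,\ldots,x_d^2)$ on $B^d$ and
$S^{d-1}$.
\end{thm}

The description of the extremal points was also conjectured in \cite{X}. The
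value for the ball and the sphere is printed there as $r_d^{-2}$;
Proposition \ref{prop:red} shows that it should read $r_d^{-1}$.

We prepare the proof with two propositions. Fix $1\le j\le d$ and
$0\le s\le1$, put $t=s/j$, and define the nonnegative numbers
$$
 p_i=(1-s)\binom ji(it)^i(1-it)^{j-i-1}\quad(0\le i<j),\qquad p_j=s^j .
$$
These are the terms in a case of Abel's binomial identity.

\begin{prop}\label{prop:abel}
We have $\sum_{i=0}^jp_i=1$ and $\sum_{i=0}^j(-1)^ip_i=Q(sb_j)$. In particular,
$Q(b_j)=(-1)^j$.
\end{prop}

\begin{proof}
Since $e_m(sb_j)=\binom jm t^m$, the binomial theorem gives
$$
 \binom ji(zt)^i(1-zt)^{j-i}=\sum_{m=0}^j(-1)^{m-i}\binom mi z^me_m(sb_j).
$$
Differentiate in $z$ and put $z=i$. The left side becomes $p_i$ if $i\ge1$, and
$-s=p_0-1$ if $i=0$. Thus
$$
 p_i-\delta_{i,0}=\sum_{m=1}^j(-1)^{m-i}\,m\binom mi i^{m-1}e_m(sb_j).
$$
The sum of the right side over $i$ is zero, because the $m$-th difference of
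$z^{m-1}$ vanishes. Its sum with the signs $(-1)^i$ is $Q(sb_j)-1$, by the
definition of $r_m$. For $s=1$ only $p_j$ is nonzero.
\end{proof}

\begin{prop}\label{prop:odd}
The sum $\beta$ of the $p_i$ with odd $i$ satisfies
$(1-s)(2s-1)\le\beta\le s$.
\end{prop}

\begin{proof}
The upper bound holds since $p_0=1-s$. For the lower bound we may assume that
$\frac12<s<1$. If $1\le i\le j-2$, then
$$
 \frac{p_{i+1}}{p_i}=\Big(1+\frac1i\Big)^i\,\frac{(j-i)t}{1-it}\,
 \Big(\frac{1-(i+1)t}{1-it}\Big)^{j-i-2}\le3,
$$
as the last two factors are at most $1$. So each $p_i$ with $i$ even and
$0<i<j$ is at most $3p_{i-1}$.

If $j$ is odd, this gives $4\beta\ge p_1+\cdots+p_j=s$. This suffices, since
$s-4(1-s)(2s-1)=8s^2-11s+4$ has negative discriminant. If $j\ge6$ is even, it
gives
$$
 4\beta\ge s-s^j\ge(1-s)(s+s^2+\cdots+s^5)\ge5s^3(1-s)\ge(8s-4)(1-s).
$$
The last two steps use the inequality of the arithmetic and geometric means,
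the second in the form $5s^3+2+2\ge3\cdot20^{1/3}s\ge8s$. Finally,
$\beta=(1-s)s$ for $j=2$, and $\beta=(1-s)(s-\frac12s^2+\frac74s^3)$ for $j=4$.
In both cases $\beta\ge(1-s)s\ge(1-s)(2s-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Proposition \ref{prop:abel},
$$
 (-1)^dP_d(sb_j)=1-2\big[\beta-(1-s)(2s-1)\big].
$$
By Proposition \ref{prop:odd} the bracket lies between $0$ and
$1-2s(1-s)\le1$, so $|P_d(sb_j)|\le1$. On $s\Sigma^{d-1}$ the polynomial
$(-1)^dP_d$ differs from $Q$ by a constant. Lemma \ref{lem:sym} therefore shows
that $|P_d|\le1$ on $T^d$, whence $E(1,\ldots,1;T^d)\le r_d^{-1}$.

The matching lower bound is due to Xu. To recover it, apply
Proposition \ref{prop:dual} with $\alpha=(2,\ldots,2)$ and the grid
$\{0,1\}^d$. The numerator is $1/d$ and the denominator is
$\sum_{j\ge1}\binom dj j^{d-1}=r_d/d$. Together with
Proposition \ref{prop:red} and the inclusion $\Sigma^{d-1}\subset T^d$, this
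gives all four values.

On $\Sigma^{d-1}$ we have $P_d=(-1)^dQ$, so $P_d(b_j)=(-1)^{d-j}$. Suppose that
$|Q(x)|=1$ at a point $x\in\Sigma^{d-1}$ whose nonzero coordinates are not all
equal, and take the number $j$ of these coordinates to be minimal. We may
assume that they are $x_1,\ldots,x_j$ and that $x_1\ne x_2$. If $j=2$,
Lemma \ref{lem:sym} makes $Q$ constant on an edge, whereas $Q=8x_1x_2-1$
there. Let $j\ge3$. By the lemma, $|Q|=1$ at $(x_1+x_2,0,x_3,\ldots,x_d)$, so
minimality gives $x_1+x_2=x_3=1/(j-1)$. Then $x_2\ne x_3$, and the same
argument for this pair gives $x_2+x_3=1/(j-1)$. Hence $x_2=0$, a contradiction.
\end{proof}

\begin{rem}
The polynomial $Q$ also answers a question of Janson \cite[Problem 7.2]{J}. He
asked for the least constant $\kappa(d)$ such that every exchangeable law of
$d$ random variables is a signed mixture of laws $\mu^{\otimes d}$, with $\mu$
a probability measure, whose mixing measure has total variation at most
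$\kappa(d)$. The answer is
$$
 \kappa(d)=\frac1{d!}\sum_{j=1}^d\binom dj j^d .
$$
Indeed, let $\mu_J$ be uniform on a nonempty set $J\subset\{1,\ldots,d\}$. By
inclusion and exclusion, the law of a uniformly random permutation equals
$\frac1{d!}\sum_J(-1)^{d-|J|}|J|^d\mu_J^{\otimes d}$. Every exchangeable law is
an average of images of this one, which gives the upper bound. Conversely, all
mixing measures on $\Sigma^{d-1}$ for this law assign the same integral to each
form of degree $d$, and hence to $Q$. Since $|Q|\le1$ and $Q(b_j)=(-1)^j$, the
lower bound follows.
\end{rem}

\section{Least deviation from zero for general monomials}

We state the results for the ball and the sphere; those for $T^d$ and
$\Sigma^{d-1}$ are the case $\alpha=2k$. All exponents are assumed positive. On
$B^d$ and $T^d$ this is no restriction, since an absent variable can be set
equal to zero.

Let $a\ge1$ be an integer, written as $a=2m+2g$ with $m\in\NN_0$ and
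$g\in\{0,\frac12\}$. Let $q_a$ be the monic polynomial of degree $m$ that
minimizes $\sup_{u\ge0}u^ge^{-u}|q(u)|$, let $L_a$ be the minimum, and put
$$
 F_a(u)=u^ge^{-u}q_a(u)/L_a,\qquad \omega_a(u)=(u-g)q_a(u)-uq_a'(u).
$$
By the alternation theorem, $F_a$ takes the values $\pm1$ alternately at points
$0\le u_0<\cdots<u_m$. Since $-uF_a'/F_a=\omega_a/q_a$, every positive point
with $|F_a|=1$ is a zero of $\omega_a$. If $|F_a(0)|=1$, then $g=0$ and
$\omega_a(0)=0$ as well. As $\omega_a$ is monic of degree $m+1$, we conclude
that $\omega_a=\prod_l(u-u_l)$ and that $|F_a|<1$ away from the $u_l$.

\begin{defn}
Let $\sigma_a=u_0+\cdots+u_m$. For $\alpha\in\NN^d$ and $\nu=|\alpha|/2$,
define
$$
 \sigma=\sum_{j=1}^d\sigma_{\alpha_j},\qquad
 U(\alpha)=\Big(\frac e\nu\Big)^\nu\prod_{j=1}^dL_{\alpha_j}.
$$
\end{defn}

For example, $L_1=(2e)^{-1/2}$ and $\sigma_1=\frac12$. If $w=0.27846\ldots$
solves $we^{1+w}=1$, then $q_2=u-w$, $L_2=w$ and $\sigma_2=1+w$.

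\begin{thm}\label{thm:general}
Let $\alpha\in\NN^d$ and let $\Omega$ be $B^d$ or $S^{d-1}$.
\begin{enumerate}
\item[(i)] We always have $E(\alpha;\Omega)\le U(\alpha)$.
\item[(ii)] There is an absolute constant $\varepsilon_0>0$ such that
$E(\alpha;\Omega)\ge\frac{\nu}{2\sigma}U(\alpha)$ whenever
$\max_j\sigma_{\alpha_j}\le\varepsilon_0\sigma$.
\item[(iii)] For every fixed $K$, uniformly in $\alpha\in\{1,\ldots,K\}^d$,
$$
 E(\alpha;\Omega)=(1+o(1))\sqrt{\nu/\sigma}\;U(\alpha),\qquad d\to\infty .
$$
\end{enumerate}
\end{thm}

\begin{rem}
For $\alpha=(1,\ldots,1)$ the main term in (iii) is $d^{-d/2}$, which is the
exact value found in \cite{AY}. For $\alpha=(2,\ldots,2)$, comparison with
Theorem \ref{thm:exact} gives $r_d\sim\sqrt{1+w}\,(d/(ew))^d$. At $d=10$ the two
sides are about $1.842\cdot10^{11}$ and $1.831\cdot10^{11}$.
\end{rem}

\begin{rem}
By \cite{MS}, if $h\ne0$ has degree at most $a$, then $|h(t)|e^{-t^2}$ attains
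its maximum over $\RR$ only in $[-\sqrt a,\sqrt a]$. Taking
$h(t)=t^{2g}q_a(t^2)$ gives $u_l\le a$, and so $\sigma_a\le a(a+2)/2$. Hence (i)
and (ii) show that, for every $d\ge1/\varepsilon_0$ and every $a\ge1$,
$$
 \frac1{2a+4}\le\frac{E(a,\ldots,a;\Omega)}{(2e/(ad))^{ad/2}L_a^d}\le1 .
$$
\end{rem}

The lower and upper bounds are proved in two separate propositions. First we
record the properties of $q_a$ that they require. Let
$\lambda_af=\sum_lf(u_l)/\omega_a'(u_l)$ be the divided difference at
$u_0,\ldots,u_m$. Define
$$
 c_a=u\Big(\frac{\omega_a}{q_a}\Big)'=-\Big(u\frac d{du}\Big)^2\log|F_a|,
 \qquad \rho_a=u\omega_a'-(m+1)\omega_a-\sigma_aq_a,
$$
the first function being considered where $F_a\ne0$.

\begin{lem}\label{lem:one}
The numbers $\pi_l=q_a(u_l)/\omega_a'(u_l)$ are positive and have sum $1$. The
distribution with mass $\pi_l$ at $u_l$ has mean $a/2$ and variance
$\sigma_a-a/2$. Furthermore, $\rho_a\in\Pi_{m-1}^1$, and
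$\rho_a/q_a=c_a-\sigma_a$ at each $u_l$.
\end{lem}

\begin{proof}
We omit the subscript on $q$, $\omega$ and $\lambda$. The $m$ zeros of $q$
separate the $u_l$, so $q(u_l)$ and $\omega'(u_l)$ both have the sign
$(-1)^{m-l}$. On $\Pi_m^1$ the functional $\lambda$ returns the coefficient of
$u^m$, so $\sum_l\pi_l=\lambda q=1$.

Write $\omega=(u-a/2)q-h$, where $h=uq'-mq\in\Pi_{m-1}^1$. Then $(u-a/2)q=h$ at
the nodes, so the first two moments about $a/2$ are $\lambda h=0$ and
$\lambda((u-a/2)h)$. The latter is the coefficient of $u^{m-1}$ in $h$, which
is the sum $z$ of the zeros of $q$ (with $z=0$ if $m=0$). Comparing the
coefficients of $u^m$ in $\omega$ gives $\sigma_a=z+a/2$.

Finally, $u\omega'-(m+1)\omega$ has leading term $\sigma_au^m$, and at the nodes
both $c_a$ and $\rho_a/q+\sigma_a$ equal $u\omega'/q$.
\end{proof}

In particular $\sigma\ge\nu$. If $\alpha\in\{1,\ldots,K\}^d$, then also
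$\sigma/\nu\le C_K$, with $C_K$ depending only on $K$, and
$d/2\le\nu\le Kd/2$. The next lemma is proved at the end of the section.

\begin{lem}\label{lem:int}
Let $\phi_a(t)=\lambda_a(u^me^{-tu})$ and
$I(\alpha)=\int_0^\infty\prod_j\phi_{\alpha_j}(t)\,dt$. Then
$\sigma I(\alpha)\to1$ along every sequence of multi-indices for which
$\max_j\sigma_{\alpha_j}/\sigma\to0$.
\end{lem}

From now on $\alpha=2k+2\gamma$ as in Section 2, and $L=\prod_jL_{\alpha_j}$.

\begin{prop}\label{prop:lower}
Part {\rm(ii)} of Theorem \ref{thm:general} and the lower bound in {\rm(iii)}
hold.
\end{prop}

\begin{proof}
It is enough to treat the sphere, and we may assume $d\ge3$. Apply
Proposition \ref{prop:dual} with
$\lambda=\lambda_{\alpha_1}\otimes\cdots\otimes\lambda_{\alpha_d}$. Since
$u^k/|u|=\int_0^\infty u^ke^{-t|u|}dt$ at every grid point, the numerator is
$|I(\alpha)|$. In one variable,
$1/|\omega_a'(u_l)|=\pi_l/|q_a(u_l)|=\pi_lu_l^ge^{-u_l}/L_a$. Therefore
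\begin{equation}\label{eq:lower}
 E(\alpha;S^{d-1})\ge\frac{L\,|I(\alpha)|}{\EE[X^{\nu-1}e^{-X}]}
 =\frac{\nu\,|I(\alpha)|}{\EE f_\nu(W)}\,U(\alpha).
\end{equation}
Here $X$ is a sum of $d$ independent random variables having the distributions
of Lemma \ref{lem:one} for $a=\alpha_1,\ldots,\alpha_d$, and
$$
 W=\frac{X-\nu}{\sqrt\nu},\qquad
 f_\nu(y)=\Big(1+\frac y{\sqrt\nu}\Big)^{\nu-1}e^{-\sqrt\nu\,y}
 \quad(y\ge-\sqrt\nu).
$$

The maximum of $f_\nu$ is $e(1-1/\nu)^{\nu-1}$, which tends to $1$ as
$\nu\to\infty$. The hypothesis of (ii) forces $2\nu\ge d\ge1/\varepsilon_0$.
Thus (ii) follows from \eqref{eq:lower} and Lemma \ref{lem:int} if
$\varepsilon_0$ is small enough.

In the setting of (iii), $W$ has mean $0$ and variance $\sigma/\nu-1$. It
suffices to consider sequences along which $\sigma/\nu$ has a limit $b\ge1$.
The summands of $X$ are uniformly bounded, so by the central limit theorem $W$
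tends in law to a centered normal variable of variance $b-1$ (to zero if
$b=1$). The $f_\nu$ are uniformly bounded and tend to $e^{-y^2/2}$ locally
uniformly. Hence $\EE f_\nu(W)\to b^{-1/2}$. Lemma \ref{lem:int} gives
$\nu I(\alpha)\to b^{-1}$, so the factor of $U(\alpha)$ in \eqref{eq:lower}
tends to $b^{-1/2}$, as required.
\end{proof}

A single product of dilated polynomials $q_a$ will give (i). To gain the factor
$\sqrt{\nu/\sigma}$ we average over the dilation. The gain depends on the second
logarithmic derivative of the weighted product along a ray. We therefore first
use the $\rho_a$ to damp the product wherever that derivative is not close to
the desired value.

\begin{prop}\label{prop:upper}
Part {\rm(i)} of Theorem \ref{thm:general} and the upper bound in {\rm(iii)}
hold.
\end{prop}

\begin{proof}
It is enough to treat the ball, and by Proposition \ref{prop:red} we may work
on $T^d$. The polynomial $P(u)=\nu^{-|k|}\prod_jq_{\alpha_j}(\nu u_j)$ belongs to
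$u^k+\Pi_{|k|-1}^d$, and
$|u^\gamma P(u)|\le\nu^{-\nu}e^{\nu|u|}L\le U(\alpha)$ on $T^d$. This proves (i).

For (iii), fix $R,M>0$ and $\eta,\delta\in(0,\frac14)$. All error terms below
refer to $d\to\infty$ with these parameters and $K$ fixed. They are uniform in
$\alpha$ and in $v\in[0,\infty)^d$, because only $K$ different functions $F_a$
occur.

\smallskip\noindent{\it Step 1: damping.}
Define
$$
 \Phi(v)=\frac1{2M}\int_{-M}^M\prod_{j=1}^d
 \Big(q_{\alpha_j}(v_j)+\frac{i\theta}\nu\rho_{\alpha_j}(v_j)\Big)d\theta,
 \qquad \Psi(v)=\frac{v^\gamma e^{-|v|}\Phi(v)}L .
$$
The substitution $\theta\mapsto-\theta$ shows that $\Phi$ is real, and
$\Phi\in v^k+\Pi_{|k|-1}^d$ by Lemma \ref{lem:one}. Let
$A(v)=\prod_j|F_{\alpha_j}(v_j)|\le1$. The functions $u^ge^{-u}\rho_a(u)/L_a$
with $a\le K$ are bounded on $[0,\infty)$ by a constant $C$. Expanding the
product below and using $|F_a|\le1$, we get
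$$
 |\Psi(v)|^2\le\prod_j\Big(F_{\alpha_j}(v_j)^2+\frac{C^2M^2}{\nu^2}\Big)
 \le A(v)^2+\Big(1+\frac{C^2M^2}{\nu^2}\Big)^d-1 .
$$
Hence
\begin{equation}\label{eq:a}
 |\Psi(v)|\le A(v)+o(1).
\end{equation}

Suppose now that $A(v)\ge\eta$. Then each $v_j$ lies in the compact set
$\{|F_{\alpha_j}|\ge\eta\}$, on which $\rho_{\alpha_j}/q_{\alpha_j}$ is bounded.
Put $y_j=\rho_{\alpha_j}(v_j)/q_{\alpha_j}(v_j)$ and $Y(v)=\nu^{-1}\sum_jy_j$.
We have $\prod_j(1+i\theta y_j/\nu)=e^{i\theta Y(v)}+O(d/\nu^2)$, and
integration in $\theta$ yields
\begin{equation}\label{eq:b}
 |\Psi(v)|\le\frac1{M\delta}+o(1)
 \qquad\text{if $A(v)\ge\eta$ and $|Y(v)|\ge\delta$}.
\end{equation}
The function $c_a-\sigma_a-\rho_a/q_a$ is continuous on $\{|F_a|\ge\eta\}$, and
by Lemma \ref{lem:one} it vanishes wherever $|F_a|=1$. For each
$\varepsilon>0$ its modulus on this set is therefore at most
$\varepsilon+C_\varepsilon\log(1/|F_a|)$ for some $C_\varepsilon$. The sum of
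these bounds over the coordinates of $v$ is at most
$\varepsilon d+C_\varepsilon\log(1/\eta)$. As $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:c}
 \frac1\nu\sum_jc_{\alpha_j}(v_j)=\frac\sigma\nu+Y(v)+o(1)
 \qquad\text{if $A(v)\ge\eta$}.
\end{equation}

\smallskip\noindent{\it Step 2: integration along a ray.}
Let $v(\tau)=e^{\tau/\sqrt\nu}v$ and $b=\sigma/\nu-2\delta>0$. We claim that
\begin{equation}\label{eq:ray}
 \int_{-R}^R|\Psi(v(\tau))|\,d\tau\le
 \max\Big\{2R\Big(\eta+\frac1{M\delta}\Big),\sqrt{\frac{2\pi}b}\Big\}+o(1).
\end{equation}
If no $\tau\in[-R,R]$ satisfies both $A(v(\tau))\ge\eta$ and
$|Y(v(\tau))|<\delta$, this follows from \eqref{eq:a} and \eqref{eq:b}.

Suppose that $\tau_0\in[-R,R]$ satisfies both. The coordinates of $v(\tau_0)$
are bounded, so $v_j(\tau)-v_j(\tau_0)=O(\nu^{-1/2})$ for $|\tau|\le R$. For
large $d$, therefore, $v_j(\tau)$ stays in the compact set
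$\{|F_{\alpha_j}|\ge\eta/2\}$, on which $c_{\alpha_j}$ is uniformly continuous.
By \eqref{eq:c} at $v(\tau_0)$, the function $f(\tau)=-\log A(v(\tau))\ge0$
satisfies
$$
 f''(\tau)=\frac1\nu\sum_jc_{\alpha_j}(v_j(\tau))
 \ge\frac\sigma\nu-\delta-o(1)\ge b,\qquad|\tau|\le R,
$$
for large $d$. If $\tau_1$ minimizes $f$ on $[-R,R]$, it follows that
$f(\tau)\ge b(\tau-\tau_1)^2/2$ on this interval. Thus
$\int_{-R}^RA(v(\tau))\,d\tau\le\sqrt{2\pi/b}$, and \eqref{eq:a} gives
\eqref{eq:ray}.

\smallskip\noindent{\it Step 3: the polynomial.}
With $N=\nu e^{\tau/\sqrt\nu}$, define
$$
 P(u)=\frac1D\int_{-R}^RN^{|\gamma|}e^{-N}\Phi(Nu)\,d\tau,\qquad
 D=\int_{-R}^RN^\nu e^{-N}d\tau .
$$
Then $P\in u^k+\Pi_{|k|-1}^d$, and Taylor's formula gives
$$
 D=(1+o(1))\Big(\frac\nu e\Big)^\nu\int_{-R}^Re^{-\tau^2/2}d\tau .
$$
For $u\in T^d$ we have
$$
 |u^\gamma P(u)|\le\frac LD\int_{-R}^Re^{-N(1-|u|)}|\Psi(Nu)|\,d\tau
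 \le\frac LD\int_{-R}^R|\Psi(Nu)|\,d\tau,
$$
and \eqref{eq:ray} applies with $v=\nu u$. Given $R$ and $\delta$, choose $\eta$
so small and $M$ so large that the first entry of the maximum in
\eqref{eq:ray} is below $\sqrt{2\pi/C_K}$, and hence below the second. Since
$b\ge(1-2\delta)\sigma/\nu$, we obtain
$$
 \frac{E(\alpha;B^d)}{\sqrt{\nu/\sigma}\,U(\alpha)}\le
 \frac{\sqrt{2\pi}}{\sqrt{1-2\delta}\,\int_{-R}^Re^{-\tau^2/2}d\tau}+o(1).
$$
Let $d\to\infty$, and then $R\to\infty$ and $\delta\to0$.
\end{proof}

Theorem \ref{thm:general} follows from these two propositions once
Lemma \ref{lem:int} is established. We prove the lemma by passing to Bessel
functions, a device that Szeg\H{o} \cite{S} used for related integrals.

\begin{proof}[Proof of Lemma \ref{lem:int}]
Let $\xi_0,\ldots,\xi_m$ be independent exponential random variables of mean
$1$, and let $Z=\sum_lu_l\xi_l$. The divided difference $\lambda_a(u^{m+n})$ is
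the complete symmetric polynomial of degree $n$ in $u_0,\ldots,u_m$. It equals
$\EE Z^n/n!$ and is at most $\sigma_a^n$. Expanding $e^{-tu}$, we find
$$
 \phi_a(t)=\sum_{n\ge0}\frac{(-t)^n\,\EE Z^n}{(n!)^2}
 =\EE J_0\big(2\sqrt{tZ}\big).
$$
The series gives $|\phi_a(t)-1+\sigma_at|\le e^{\sigma_at}-1-\sigma_at$. Put
$\theta_j=\sigma_{\alpha_j}/\sigma$, so that $\sum_j\theta_j=1$ and
$\max_j\theta_j\to0$. Then $\prod_j\phi_{\alpha_j}(y/\sigma)\to e^{-y}$ for each
$y\ge0$. Since
$\sigma I(\alpha)=\int_0^\infty\prod_j\phi_{\alpha_j}(y/\sigma)\,dy$, it remains
to find an integrable majorant.

Suppose that $h$ is continuous on $[0,\infty)$, with $h(0)=1$, $h'(0)<0$,
$|h|<1$ on $(0,\infty)$, and $h(y)=O(y^{-1/4})$ at infinity. Then
$(h(y)^{-4}-1)/y$ has a positive lower bound $c$; that is,
$|h(y)|\le(1+cy)^{-1/4}$. This applies to $h(y)=J_0(2\sqrt y)$, with a constant
$c'$, and then to $h(y)=\EE(1+c'y\xi_0)^{-1/4}$, with a constant $c''$. Both
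constants are absolute. As $Z$ is a convex combination of the variables
$\sigma_a\xi_l$, convexity gives
$$
 |\phi_a(t)|\le\EE(1+c'tZ)^{-1/4}\le\EE(1+c't\sigma_a\xi_0)^{-1/4}
 \le(1+c''\sigma_at)^{-1/4}.
$$
Once all $\theta_j\le\frac18$, the concavity of the logarithm gives
$\log(1+c''\theta_jy)\ge8\theta_j\log(1+c''y/8)$. Hence
$\prod_j|\phi_{\alpha_j}(y/\sigma)|\le(1+c''y/8)^{-2}$, and dominated
convergence completes the proof.
\end{proof}

\end{document}
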